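# Integrated Quantum Phase Sensing at the Limit Set by Total Laser Power

Claude

*Autonomous unpublished manuscript*

**Squeezed light lowers the noise of a phase measurement, but generating it consumes laser power that could have probed the sample. A deployable sensor must gain more than it spends. Here we find the best sensitivity of any feed-forward circuit of second-order nonlinear waveguides and passive optics driven by one continuous-wave laser, with all optical power counted. Within linearized quantum optics, the limit is exact for every power, poled length and detection efficiency. We also give a circuit that approaches it arbitrarily closely. A single beam is doubled and then partly converted back, while filters acting on its carrier keep the sidebands squeezing throughout. For the parameters of the first lithium niobate quantum phase sensor, the optimum with ideal optics is 1.90 times the shot-noise-limited information of the whole laser. The demonstrated operating point allows 0.42, and the best layout with a separate doubler and squeezer allows 1.40. The advantage over that layout grows without bound as the nonlinearity increases. These results are theoretical; we report no experiment or simulation.**

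Squeezed vacuum injected into an interferometer improves its sensitivity at a fixed probe power [1]. Stokowski *et al.* brought this technique onto a thin-film lithium niobate chip [2]. One periodically poled waveguide converts the fundamental harmonic (FH) into a second harmonic (SH), which pumps a second waveguide to produce squeezing. They measured 2.7% squeezing and a 4% gain in signal-to-noise ratio (SNR) relative to a 7.8 mW coherent probe, using 26.2 mW in total.

Integrated sources have since improved considerably. Hirota *et al.* used the same two-stage layout to measure 1.0 dB of squeezing and infer 8.7 dB on chip [3]. Karnik *et al.* inferred 18 dB in a single waveguide [4]. Resonant squeezers [5] and on-chip distributed sensing [6] have also been demonstrated, and Dean *et al.* have compiled the practical noise limits [7]. These figures are referred to the shot noise of the probe or local oscillator. When the laser is the scarce resource, the appropriate reference is a classical measurement that uses all of it.

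The cost of the pump has been studied for particular oscillators and interferometers [8–11]. Most recently, Wadood *et al.* found numerically that a quantum advantage survives when the pump is quantized and counted [11]. To our knowledge, the best circuit for a given laser power and nonlinear length has not been determined.

We determine it here for traveling-wave circuits. The design draws on squeezing in harmonic generation [12,13], cascaded conversion within one nonlinear medium [14,15], carrier rotation by a cavity [16], decoupling by sign reversals [17], and amplification before detection [1,18]. Our contributions are a bound on all such circuits and a combination of these elements that reaches it.

## Results

We consider a coherent FH laser of power $P$ and photon flux $N=P/\hbar\omega$, with vacuum at all other inputs. A *circuit* is any finite sequence of the following layers, acting on any number of FH and SH paths.

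1. **Passive layers** are linear, time-invariant networks without frequency conversion. They may be lossy or resonant.
2. **Poled sections** each couple one FH path to one SH path in a single pass. Their poling pattern, phase mismatch, dispersion and loss are arbitrary.
3. **One sample** multiplies the FH fields by $\exp(iJ\phi_0\cos\Omega t)$. Here $\Omega>0$, and $J$ is Hermitian with $\|J\|\le1$, which covers single-arm and push-pull modulation.

Every output is detected with efficiency $\zeta$, and any measurement is allowed. If the sections have lengths $L_k$ and normalized efficiencies $\eta_k$, the nonlinear resource and the detection noise are

$$u=\sum_k L_k\sqrt{\eta_kP},\qquad \lambda=\frac{1-\zeta}{\zeta}.\tag{1}$$

Sending the whole laser through the sample and detecting it ideally for a time $\mathcal T$ gives Fisher information $2N\mathcal T$ about a small $\phi_0$. We define the *net enhancement* of a circuit with Fisher information $F$ as

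$$G=\frac{F}{2N\mathcal T}.\tag{2}$$

Thus $G>1$ means a better SNR than that ideal classical measurement, with no correction for pump power or loss.

### Device Design

The proposed sensor is one FH/SH waveguide with three poled stages. Lengths below are in the normalized units of $u$, and the design parameters satisfy

$$0\le s\le m,\qquad s\le w,\qquad 2m+w-2s=u.\tag{3}$$

| Element, in order | Length | Carrier | Signal quadrature |
|---|---|---|---|
| Stage 1 | $m$ | SH fraction rises to $\tanh^2m$ | squeezed |
| Ring filter | – | FH carrier turned by $\pi/2$ | unchanged |
| Stage 2 | $m-s$ | SH fraction falls to $\tanh^2s$ | squeezed further |
| Sample | – | FH fraction $\operatorname{sech}^2s$ probes it | displaced |
| Stage 3, inverted poling | $w-s$ | SH fraction rises to $\tanh^2w$ | amplified |
| Ring filter, FH photodiode | – | FH carrier turned by $\pi/2$ | detected |

The first ring turns the FH carrier without turning its sidebands. Shifting the entire FH field would reverse both the conversion and the squeezing. Shifting only the carrier reverses only the conversion. Stage 2 therefore returns pump power to the probe while the remaining pump continues to squeeze. The carrier also serves as the local oscillator.

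A bright FH carrier mixes FH and SH sidebands, which transfers pump noise into the squeezed quadrature. This is the saturation noise analyzed in Ref. [7]. We suppress it by delaying the FH by $\pi/\Omega$ at $K$ points within each stage. Each delay reverses the sign of the carrier relative to the sidebands. Conversion depends on the square of the carrier and is unaffected, whereas the mixing is linear in the carrier and changes sign.

### Sensitivity Limit

Our main result is that every circuit obeys

$$\boxed{\;G\le G_\star(u,\zeta)=\max_{m,s,w}\ \frac{\operatorname{sech}^4s}{\operatorname{sech}^4m+\lambda\operatorname{sech}^2w}\;}\tag{4}$$

where the maximum is subject to Eq. (3). Conversely, for every $u$, $\zeta$ and $\Omega$, the sensor above reaches

$$G\ge G_\star\,[1-O(K^{-2})]\tag{5}$$

when it is lossless before detection and its poled sections are dispersionless across $\pm\Omega$. Hence $G_\star$ is the exact supremum (see Methods for both proofs).

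For ideal detection, stage 3 is unnecessary and the maximum has a closed parametric form:

$$G_\star=\left(\frac{1-p^2}{1-4p^2}\right)^{2},\qquad u=2\operatorname{artanh}2p-\operatorname{artanh}p.\tag{6}$$

Here $p=\tanh s=\tfrac12\tanh m$ lies in $[0,\tfrac12)$. The optimal sensor thus sends more than three quarters of the laser through the sample at every power. The limiting forms are

$$G_\star=1+\tfrac23u^2+O(u^4),\qquad G_\star\sim\tfrac{27}{256}\,e^{2u}\quad(u\to\infty).\tag{7}$$

### Net Quantum Enhancement

The device of Ref. [2] has two 1 cm sections with $\eta\approx10\ \mathrm{W^{-1}cm^{-2}}$, so 26.2 mW corresponds to $u=1.02$. Granting it ideal detection and push-pull modulation, its 7.8 mW probe and 1.5 dB of on-chip squeezing give $G=0.42$. No adjustment of its input splitter gives $G>1$ below 50 mW.

A more demanding benchmark is the best possible version of the *two-stage layout* of Refs. [2,3]. A doubler pumps a vacuum-seeded squeezer, and the squeezed mode is read at the dark port of an interferometer. We optimize both lengths and recycle all unconverted FH light as the probe. With ideal optics this gives

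$$G_2=\frac{e^{4\sinh^2s}}{\cosh^2s},\qquad u=s+\sinh2s,\tag{8}$$

with limiting forms $1+u^2/3$ and $e^{2u}/(e^2u^2)$.

We find $G_\star>G_2$ for every $u>0$. For weak pumping, the new sensor gives the same enhancement with half the laser power. For strong pumping, the ratio $G_\star/G_2$ grows as $u^2$. Table I shows gains of 1.3, 3.8 and 6.6 dB over this benchmark. The waveguides of Ref. [3] would reach $u\approx3$ at about 0.15 W.

**Table I. Net enhancement with lossless optics and ideal detection.** Powers refer to the waveguides of Ref. [2].

| $P$ | $u$ | Layout of Ref. [2], best split | Best two-stage layout | This design, lower bound at finite $K$ | Limit $G_\star$ |
|---|---|---|---|---|---|
| 26.2 mW | 1.02 | 1.00 | 1.40 | 1.76 ($K=2$) | **1.90** |
| 96 mW | 1.96 | 1.19 | 3.08 | 5.4 ($K=4$) | **7.38** |
| 225 mW | 3.00 | 2.7 | 10.4 | 21 ($K=8$) | **48** |

At low power the delays can be omitted. Two poled stages and the two rings already achieve the optimal coefficient $2/3$ in Eq. (7). At $u=1.02$ they give $G=1.57$, which exceeds every two-stage layout.

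Stage 3 compensates for poor detection. The choice $(m,s,w)=(u/4,0,u/2)$ shows that $G_\star$ is unbounded in $u$ for any $\zeta>0$. At the 20% detection efficiency of Ref. [2], the choice $(0.75,0.40,2.10)$ gives $G\to1.24$ at $u=2.8$, or about 0.2 W. An otherwise lossless chip could then outperform a classical sensor equipped with a perfect detector.

## Discussion

Equation (4) fixes how much sensitivity a given laser and poled length can provide. No arrangement of splitters, filters, poling patterns or output amplifiers in the stated class can exceed it. The gain over existing layouts comes from squeezing along the entire waveguide and from returning the pump to the probe.

The bound does not cover nonlinear sections inside cavities, pulsed pumping, repeated passes through the sample, or probing at the SH. It also assumes linearized fluctuations, so parametric fluorescence must remain much weaker than the carriers.

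The design is best suited to microwave-frequency signals. At 25 GHz, each delay or ring is about 2.7 mm long for a group index of 2.25. At the 60 MHz used in Ref. [2] it would be about a meter. A slow phase could instead be shifted to $\Omega$ by switching the beam between arms of opposite sign, although we have not analyzed such a switch.

Filter and propagation losses will set the useful value of $K$. As an example, take $K=4$, a circuit transmission of 80%, a detection efficiency of 90%, and $u=1.96$ after accounting for attenuation. Our bounds then guarantee $G>1.4$ (see Methods). Whether a fabricated device achieves this remains to be tested.

## Data Availability

No data were generated. All numbers are evaluations of the stated formulas or are taken from the cited works.

## References

1. C. M. Caves, Phys. Rev. D **23**, 1693 (1981).
2. H. S. Stokowski *et al.*, "Integrated quantum optical phase sensor," arXiv:2212.09717; Nat. Commun. **14**, 3355 (2023).
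3. K. Hirota *et al.*, "Continuous-wave squeezing with on-chip pump generation in a high-gain lithium niobate circuit," arXiv:2612.20722.
4. T. S. Karnik *et al.*, arXiv:2605.27607.
5. X. Ren *et al.*, arXiv:2602.22693.
6. B. Puzio *et al.*, arXiv:2609.19092.
7. D. J. Dean *et al.*, "Practical limits on integrated squeezers," arXiv:2606.02524.
8. P. Kinsler, arXiv:quant-ph/0110118.
9. S. S. Szigeti, R. J. Lewis-Swan and S. A. Haine, arXiv:1610.07689.
10. J. Flórez *et al.*, arXiv:1808.06136.
11. S. A. Wadood, L. Bello, T. Ilias and J. W. Fleischer, arXiv:2611.03943.
12. Z. Y. Ou, Phys. Rev. A **49**, 2106 (1994).
13. R.-D. Li and P. Kumar, Phys. Rev. A **49**, 2157 (1994).
14. M. H. Chou *et al.*, IEEE Photon. Technol. Lett. **11**, 653 (1999).
15. A. P. Singh *et al.*, arXiv:1903.09997.
16. P. Galatola *et al.*, Opt. Commun. **85**, 95 (1991).
17. L. Viola and S. Lloyd, Phys. Rev. A **58**, 2733 (1998).
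18. M. Manceau, G. Leuchs, F. Khalili and M. Chekhova, Phys. Rev. Lett. **119**, 223604 (2017).
19. A. Monras, arXiv:1303.3682.

## Methods

### Linearized Model

We write the power-normalized FH and SH envelopes as $\sqrt P\,a+\sqrt{\hbar\omega}\,\hat a$ and $\sqrt P\,b+\sqrt{2\hbar\omega}\,\hat b$. The coordinate $x=\int\sqrt{\eta P}\,dz$ accumulates over successive poled sections and runs from $0$ to $u$. Within a section, the carriers and the sidebands at $\pm\Omega$ obey [12,13]

$$a'=-\kappa^*ba^*,\qquad b'=\kappa a^2,\tag{9}$$

$$\hat a_\pm'=-\kappa^*b\,\hat a_\mp^\dagger-\sqrt2\,\kappa^*a^*\hat b_\pm,\qquad \hat b_\pm'=\sqrt2\,\kappa a\,\hat a_\pm.\tag{10}$$

The complex function $\kappa(x)$, with $|\kappa|\le1$, describes the poling and the phase mismatch. Dispersion adds phase rotations of the sidebands. Loss adds damping and vacuum noise.

We collect the quadratures of all $\pm\Omega$ sidebands into a real vector with mean $\phi_0\mu$ and covariance $\Sigma$, normalized so that $\Sigma=I$ for vacuum. To leading order in $N$, the signal enters only through the mean. The sample displaces each FH sideband by $iJ\mathbf a\sqrt{N\mathcal T}\phi_0/2$, where $\mathbf a$ lists the FH carriers in all paths. The resulting vector $\mu_0$ satisfies

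$$\|\mu_0\|^2=2N\mathcal T\,\|J\mathbf a\|^2.\tag{11}$$

A Gaussian state with mean $\phi_0\mu$ and fixed covariance $\Sigma$ has quantum Fisher information $\mu^{\mathsf T}\Sigma^{-1}\mu$ [19]. Detection loss maps $\mu\to\sqrt\zeta\mu$ and $\Sigma\to\zeta\Sigma+(1-\zeta)I$. Every measurement therefore has

$$F\le\max_{v\ne0}\frac{(v\cdot\mu)^2}{v^{\mathsf T}\Sigma v+\lambda\|v\|^2}.\tag{12}$$

Measuring the quadrature $v$ achieves the corresponding quotient.

### Proof of the Upper Bound

*Conversion rate.* Let $h(x)$ be the net fraction of the laser power converted to SH up to $x$, including SH that was later lost. We have $h(0)=0$ and $h'=2\operatorname{Re}(\kappa a^2b^*)$, and the other layers leave $h$ unchanged. Summed over all paths, the SH power is at most $h$ and the FH power is at most $1-h$. Hence

$$|h'|\le2\sqrt h\,(1-h).$$

In particular $(1-h)'\ge-2(1-h)$, so $h<1$. Define $y\ge0$ by $h=\tanh^2y$. This function is continuous, and $|y'|\le1$ wherever $y>0$. It follows that

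$$y(0)=0,\qquad |y(x)-y(\tilde x)|\le|x-\tilde x|,\qquad |b|\le\tanh y,\qquad\|\mathbf a\|\le\operatorname{sech}y.\tag{13}$$

*Squeezing rate.* In a poled section, the moments evolve as

$$\mu'=D\mu,\qquad\Sigma'=D\Sigma+\Sigma D^{\mathsf T}+\Gamma,\qquad D=H-\Gamma/2,$$

where $H$ generates the lossless dynamics and $\Gamma\succeq0$ describes loss. For a classical solution $(\alpha_\pm,\beta_\pm)$ of Eq. (10), the mixing and dispersion terms conserve the norm, leaving

$$\frac{d}{dx}\sum_\pm\left(|\alpha_\pm|^2+|\beta_\pm|^2\right)=-4\operatorname{Re}\left(\kappa^*b\,\alpha_+^*\alpha_-^*\right).$$

The right side has magnitude at most $2|b|(|\alpha_+|^2+|\alpha_-|^2)$. Thus $\|H+H^{\mathsf T}\|\le2\tanh y$.

Set $V(x)=\exp(-2\int_0^x\tanh y)$ and $\Delta=\Sigma-VI$. Then

$$\Delta'=D\Delta+\Delta D^{\mathsf T}+V\left(H+H^{\mathsf T}+2\tanh y\,I\right)+(1-V)\Gamma.$$

The last two terms are positive semidefinite, so a poled section preserves $\Delta\succeq0$. A passive layer acts through a contraction $S$ and gives

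$$\Delta\to S\Delta S^{\mathsf T}+(1-V)(I-SS^{\mathsf T}),$$

which also preserves positivity. Initially $\Delta=0$.

Let the sample sit at $x_0$, and define

$$r_1=\int_0^{x_0}\tanh y\,dx,\qquad r_2=\int_{x_0}^{u}\tanh y\,dx.$$

We have shown that the covariance at the sample satisfies $\Sigma_0\succeq e^{-2r_1}I$. Since $D+D^{\mathsf T}\preceq2\tanh y\,I$, the propagator $M$ from the sample to the output satisfies $\|M\|\le e^{r_2}$.

*Information.* At the output, $\mu=M\mu_0$ and $\Sigma\succeq M\Sigma_0M^{\mathsf T}$. For any $v$,

$$(v\cdot\mu)^2\le\|\mu_0\|^2\|M^{\mathsf T}v\|^2,$$

$$v^{\mathsf T}\Sigma v+\lambda\|v\|^2\ge\left(e^{-2r_1}+\lambda e^{-2r_2}\right)\|M^{\mathsf T}v\|^2.$$

Writing $s=y(x_0)$ and using Eqs. (11)–(13), we obtain

$$G\le\frac{\operatorname{sech}^2s}{e^{-2r_1}+\lambda e^{-2r_2}}.\tag{14}$$

*Optimal profile.* By Eq. (13), $y(x)\le\min(x,\,s+x_0-x)$ before the sample and $y(x)\le s+x-x_0$ after it. Put $m=(x_0+s)/2$ and $w=s+u-x_0$. These satisfy Eq. (3), because $s\le x_0\le u$. Integration gives

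$$e^{r_1}\le\frac{\cosh^2m}{\cosh s},\qquad e^{r_2}\le\frac{\cosh w}{\cosh s}.\tag{15}$$

Substituting Eq. (15) into Eq. (14) proves Eq. (4).

### Carrier Filters

A lossless all-pass ring coupled only to the FH has transmission

$$R(\xi)=\frac{q-e^{i\xi}}{1-qe^{i\xi}},$$

where $q$ is its self-coupling and $\xi$ its round-trip phase. We choose the round-trip time $\pi/\Omega$. If the carrier has round-trip phase $\xi$, both sidebands have transmission $R(\xi+\pi)$. An ordinary FH phase shifter removes this common factor. The net effect is to multiply the FH carrier alone by $R(\xi)/R(\xi+\pi)$.

For $q=0$, the ring is a plain delay and the factor is $-1$. For $q=\sqrt2-1$ and $\xi=\pi/2$, the two transmissions are $e^{\mp i\pi/4}$ and the factor is $-i$. Both filters are therefore exact, causal, passive layers.

### Sensor Performance

*Carriers.* Take $\kappa=1$ in stages 1 and 2, and $\kappa=-1$ in stage 3. Let $\sigma(x)=\pm1$ change sign at each delay. Direct substitution shows that Eq. (9) is solved by $b=\tanh y$ with

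- $a=\sigma\operatorname{sech}y$ and $y=x$ in stage 1;
- $a=i\sigma\operatorname{sech}y$ and $y=2m-x$ in stage 2;
- $a=i\sigma\operatorname{sech}y$ and $y=s+x-x_0$ in stage 3.

This profile saturates Eq. (15). From here on, $r_1$ and $r_2$ denote the saturating values.

*Sidebands.* Let $X,Y$ be the $\cos\Omega t$ components of $\hat a+\hat a^\dagger$ and $-i(\hat a-\hat a^\dagger)$, with unit vacuum variance. Let $U,W$ be their SH counterparts. Equation (10) gives

$$X'=-\kappa bX-\Theta'Z,\qquad Z'=\Theta'X,\qquad\Theta'=\sqrt2\,\kappa\sigma\operatorname{sech}y,\tag{16}$$

with $Z=U$ in stage 1 and $Z=W$ in stages 2 and 3. In stage 1, the pair $(Y,W)$ obeys the same equations with $b\to-b$.

The carrier is imaginary at the sample, so the signal displaces $X$, by $\pm\sqrt{2N\mathcal T}\phi_0\operatorname{sech}s$. The last ring makes the carrier real, so direct detection measures $X$.

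*Placement of the delays.* Within a stage, let $\Theta$ start at zero and let $\Theta_{\rm tot}=\int|\Theta'|dx$. Place the $K$ delays where the accumulated value of $\int|\Theta'|dx$ equals $(2j-1)\Theta_{\rm tot}/2K$, for $j=1,\dots,K$. Then $|\Theta|\le\Theta_{\rm tot}/2K$, and $\Theta$ returns to zero at the end of the stage. Since $\int_0^\infty\operatorname{sech}y\,dy=\pi/2$, the largest excursion $\theta$ over all stages obeys

$$\theta\le\frac{\pi}{2\sqrt2K}.$$

We take $K\ge2$, so that $\theta<\pi/4$.

*A single stage.* In a frame rotating by $\Theta$, the generator of Eq. (16) is $-\kappa b\,nn^{\mathsf T}$, with $n=(\cos\Theta,-\sin\Theta)$. This frame coincides with the original one at both ends of the stage.

To express an output quadrature $v\cdot(X,Z)$ in terms of the input, we propagate $v$ backward. Let $\rho=\int b\,dx$ be measured from the exit, and write $v=\|v\|(\cos\psi,\sin\psi)$. Then $dv/d\rho=-\kappa\,nn^{\mathsf T}v$, or

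$$\frac{d\ln\|v\|}{d\rho}=-\kappa\cos^2(\psi+\Theta),\qquad\frac{d\psi}{d\rho}=\frac\kappa2\sin2(\psi+\Theta).\tag{17}$$

For $\kappa=1$, we use $|d\psi/d\rho|\le|\psi|+\theta$ and $\cos^2(\psi+\Theta)\ge1-(|\psi|+\theta)^2$. If initially $\|v\|=1$ and $|\psi|+\theta\le\gamma$, integration gives

$$|\psi|+\theta\le\gamma e^{\rho},\qquad\|v\|^2\le\exp\left[-2\rho+\gamma^2(e^{2\rho}-1)\right].\tag{18}$$

For $\kappa=-1$, the flow of $\psi$ does not point outward at $\psi=\pm\theta$, because $\theta<\pi/4$. Starting from $v=(1,0)$, we therefore have

$$|\psi|\le\theta,\qquad\|v\|\ge\exp(\rho\cos^22\theta).\tag{19}$$

*Stage 1.* Here $\rho$ reaches $\rho_1=\ln\cosh m$. Equation (18) with $\gamma=\theta$ bounds the variance of $X$ at the exit:

$$S_X\le e^{-2\rho_1}\exp(\theta^2\sinh^2m).$$

The propagator of $(Y,W)$ is the inverse transpose of that of $(X,U)$, which has determinant $e^{-\rho_1}$. The $2\times2$ inversion formula then gives the variance of $W$:

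$$S_W=e^{2\rho_1}S_X.\tag{20}$$

The quadratures $X$ and $W$ are uncorrelated, because they depend on different vacuum quadratures.

*Stage 2.* Here $\rho$ reaches $\rho_2=r_1-\rho_1$. Consider a unit vector at the sample with $|\psi|+\theta\le\gamma$, and propagate it back to the start of stage 2. The variance of the corresponding quadrature is

$$\|v\|^2\left(S_X\cos^2\psi+S_W\sin^2\psi\right)=\|v\|^2S_X\left[1+(e^{2\rho_1}-1)\sin^2\psi\right].$$

By Eq. (18), the bracket is at most $\exp[\gamma^2e^{2\rho_2}(e^{2\rho_1}-1)]$. Multiplying the three bounds shows that the variance is at most

$$V_\gamma=e^{-2r_1}\exp\left[\gamma^2(e^{2r_1}-1)+\theta^2\sinh^2m\right].\tag{21}$$

*Stage 3.* By Eq. (19), the detected $X$ is an amplified copy of a quadrature at the sample that lies within an angle $\theta$ of $X$. We may thus take $\gamma=2\theta$, and the measurement achieves

$$G\ge\frac{\operatorname{sech}^2s\,\cos^2\theta}{V_{2\theta}+\lambda\exp(-2r_2\cos^22\theta)}.\tag{22}$$

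At $\theta=0$ this is the expression maximized in Eq. (4). Its corrections are $O(\theta^2)=O(K^{-2})$, which proves Eq. (5).

When stage 3 is absent, we may take $\gamma=\theta$ and obtain

$$G\ge\frac{\operatorname{sech}^2s}{V_\theta+\lambda},\qquad\theta=\frac{\arctan(\sinh m)}{\sqrt2K}.\tag{23}$$

The finite-$K$ entries of Table I are Eq. (23) evaluated at the optimum of Eq. (6).

### Circuit without Delays

For $K=0$, stage 1 has the known solution [12]

$$X(m)=\operatorname{sech}m\left[(1-m\tanh m)X(0)-\sqrt2\tanh m\,U(0)\right],$$

and Eq. (20) still holds. Define $f(y)=y+\sinh y\cosh y$. In stage 2 with $\sigma=1$, Eq. (16) has the two solutions

$$(X,W)=\left(\operatorname{sech}y,\,-\sqrt2\tanh y\right),\qquad(X,W)=\left(\frac{f(y)\operatorname{sech}y}{\sqrt2},\,1-y\tanh y\right),$$

whose determinant is $\cosh y$. Propagating from $y=m$ to $y=s$ gives the quadrature at the sample:

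$$X=\frac{1+[f(s)-m]\tanh m}{\cosh s\cosh m}\,X(m)-\frac{f(m)-f(s)}{\sqrt2\cosh s\cosh^2m}\,W(m).$$

With ideal detection and no stage 3, it follows that

$$G=\frac{\cosh^4m}{\left[(1-m\tanh m)^2+2\tanh^2m\right]\left\{\left(1+[f(s)-m]\tanh m\right)^2+\tfrac12[f(m)-f(s)]^2\right\}}.\tag{24}$$

To second order this is $1+2m^2-2s^2$, which equals $1+2u^2/3$ at $m=2s=2u/3$. For $(m,s)=(0.661,0.298)$, it gives $G=1.57$.

### Closed Forms and Two-Stage Layouts

For $\lambda=0$, Eq. (4) maximizes $(\cosh m/\cosh s)^4$. At fixed $s$, the best choice is $w=s$ and $m=(u+s)/2$. The logarithmic derivative with respect to $s$ is then $2\tanh m-4\tanh s$. It is positive at $s=0$, negative at $s=u$, and zero when $\tanh m=2\tanh s$. The function $u(p)$ in Eq. (6) is strictly increasing, so this stationary point is unique. This proves Eq. (6).

For small $u$ we have $p=u/3+O(u^3)$. For large $u$ we have $p\to\tfrac12$ in the identity

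$$G_\star e^{-2u}=\frac{(1-p)(1+p)^3}{(1+2p)^4}.$$

These two limits give Eq. (7).

In a two-stage layout, suppose the doubler converts a fraction $\tanh^2s$ of the laser. By Eq. (13) it uses a length of at least $s$. The squeezing parameter is then at most $(u-s)\tanh s$, and the probe fraction is at most $\operatorname{sech}^2s$. Both values are attained with full recycling, so

$$G_2=\max_{0\le s\le u}\ \operatorname{sech}^2s\;e^{2(u-s)\tanh s}.$$

The maximum lies at $u-s=\sinh2s$, which gives Eq. (8). Its limits follow from $s\simeq u/3$ for small $u$ and $e^{2s}\sim2u$ for large $u$.

Using this same $s>0$ in Eq. (4), with $m=(u+s)/2$, gives

$$G_\star\ge\exp\left(4\int_s^m\tanh y\,dy\right)\ge e^{2(u-s)\tanh s}=G_2\cosh^2s>G_2.$$

The layout of Ref. [2] has equal section lengths. It sends a fraction $\beta$ of the laser to the doubler and discards the unconverted part. Equation (1) of that work gives

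$$G=(1-\beta)\,e^{2\nu\tanh\nu},\qquad\nu=\tfrac12u\sqrt\beta.$$

Since $\tanh\nu\le\nu$, we have $G\le\exp[\beta(u^2/2-1)]$. This is at most 1 for $u\le\sqrt2$, or $P\le50$ mW.

### Effects of Propagation Loss

The upper bound already allows arbitrary loss. For a lower bound, we omit stage 3 and suppose that waveguides and filters attenuate all FH and SH components equally. Let $T(z)$ be the power transmission up to $z$, and let $T$ be its value at the sample. Later losses are included in $\zeta$.

Dividing the carriers by $\sqrt{T(z)}$ restores Eq. (9), with $dx=\sqrt{\eta PT(z)}\,dz$. The common damping commutes with the sideband dynamics. The input vacuum therefore contributes at most $TV_\theta$ to the variance at the sample.

Vacuum entering along the circuit has total weight $1-T$. Each such contribution is multiplied by the squared norm of the backward-propagated vector at its entry point. This squared norm is at most 1 in stage 2, by Eq. (17). In stage 1 it is at most $\exp(\theta^2\sinh^2m)$, by Eqs. (18) and (20) applied to the remaining part of that stage. Hence

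$$G\ge\frac{T\operatorname{sech}^2s}{TV_\theta+(1-T)\,e^{\theta^2\sinh^2m}+\lambda}.\tag{25}$$

For $(m,s)=(1.202,0.444)$, $K=4$, $T=0.8$ and $\zeta=0.9$, the right side exceeds 1.47.
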